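\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\spn}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title[Evasive subspaces via submodularity]{Evasive subspaces and minimal rank-metric codes\\via submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Giannoni's theorem that
$\F_{q^n}^{\,r}$ contains spanning $(h,k)$-evasive $\F_q$-subspaces of
dimension $rn(k-h+1)/(k+1)$ for all large admissible $r$, uniformly in
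$q$. The proof applies submodularity to the scalar multiples of a
smallest obstruction and then counts tuples of at most $k+1$ vectors.
It gives the full intersection profile and the threshold
$14(k+1)^3(nh+1)^2$, and it does not need the hypothesis
$\gcd(h,k+1)=1$. As a consequence, the shortest minimal rank-metric
codes of large dimension $K$ have length $2K$ in every extension degree
$n\ge3$, even as well as odd.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

An $\F_q$-subspace $U$ of $\F_{q^n}^{\,r}$ is \emph{$(h,k)$-evasive} if
$\dim_{\F_q}(U\cap W)\le k$ for all $\F_{q^n}$-subspaces $W$ of
dimension $h$, and \emph{spanning} if it generates $\F_{q^n}^{\,r}$
over $\F_{q^n}$. The case $h=k$ gives the scattered and $h$-scattered
subspaces of \cite{BL,CMPZ}. Bartoli, Csajb\'ok, Marino and Trombetti
\cite{BCMT} studied the general notion and showed that, for $k<n$, a
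spanning evasive subspace has dimension at most $rn(k-h+1)/(k+1)$.
Through generalized rank weights \cite{MNT}, subspaces of this
dimension are related to maximum rank distance (MRD) codes and to short
minimal codes \cite{ABNR,BMN,XKH}.

For $h=k$, Giannoni and Neri \cite{GN} reached the bound in all large
admissible dimensions. They choose a random subspace that is linear
over an auxiliary field $\F_{q^s}$, a kind of subspace used for $n=6$
in \cite{BGGMN}, and count its bad relations up to scalars. Giannoni
\cite[Theorem~1.1]{Gia} then treated all $(h,k)$ with $\gcd(h,k+1)=1$.
His proof derives an intersection lemma from the Galois splitting of a
tensor product, and turns it by trace duality into an inequality for
rank supports of relation spaces. It goes on to count relation spaces
with Gaussian coefficients, and repeats the count for a list of
secondary constraints, so as to obtain a profile that survives direct
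sums \cite[Sections~3--6]{Gia}.

We keep the auxiliary field, but work with subspaces of $U$ instead of
relations among its vectors. One inequality then expresses evasivity
and the profile together, and one application of submodularity replaces
the intersection lemma and the support inequality. Tensor products,
duality, rank supports and Gaussian coefficients play no part in the
existence proof.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1\le h\le k$ satisfy $n(k-h+1)\ge k+1$. Let $q$ be any
prime power, and let $r$ be an integer with
\[
 r\ge14(k+1)^3(nh+1)^2,\qquad (k+1)\mid rnh.
\]
Then $\F_{q^n}^{\,r}$ has a spanning $\F_q$-subspace $U$ of dimension
$rn(k-h+1)/(k+1)$ such that
\begin{equation}\label{eq:profile}
 \dim_{\F_q}(U\cap W)<\frac{(k+1)d}{h}
\end{equation}
for every $\F_{q^n}$-subspace $W$ of dimension $d$ with $1\le d\le h$.
In particular, $U$ is $(h,k)$-evasive. If $k<n$, no spanning
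$(h,k)$-evasive subspace has larger dimension.
\end{theorem}

This contains \cite[Theorem~1.1]{Gia}, which assumes in addition that
$\gcd(h,k+1)=1$, $k<hn$ and $(k+1)\mid rn$, and whose profile bound
$\lfloor(k+1)d/h\rfloor$ for $d<h$ follows from \eqref{eq:profile}. Our
divisibility condition says only that the stated dimension is an
integer. The threshold is chosen for ease of proof. Much smaller ones
are known for $h=k$ \cite{GN} and for particular codes with $n=5$
\cite{Gia}.

Removing coprimality has the following effect on codes; the terms are
recalled in Section~\ref{sec:coding}.

\begin{theorem}\label{thm:codes}
Let $n\ge3$, $1\le\tau\le n-2$ and $K\ge14n^7\tau^4$. For every prime
power $q$ there is a nondegenerate $\tau$-minimal
$[(\tau+1)K,K]_{q^n/q}$ code. For $\tau=1$, no minimal code of
dimension $K$ is shorter, and the code can be taken with
$d_1=\lfloor n/2\rfloor+1$. It is then MRD if $n$ is even, and can be
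taken with $d_2=n+1$ if $n$ is odd.
\end{theorem}

For $\gcd(n,\tau+1)=1$ and large $K$, this is
\cite[Theorems~1.2 and~1.3]{Gia}. The other cases, among them minimal
codes in even degree, are posed as questions in \cite[Section~9]{Gia}.
We do not revisit the subspace designs of that paper.

\subsection{Structure of the argument}
Section~\ref{sec:preliminaries} introduces dense subspaces, which are
the obstructions to \eqref{eq:profile}. Section~\ref{sec:auxiliary}
shows that, over an auxiliary field of large prime degree, a dense
subspace produces a short independent tuple of one of two types.
Section~\ref{sec:finite} avoids both types by a first-moment count, and
Section~\ref{sec:all-r} adds two blocks to reach every large rank.
This proves Theorem~\ref{thm:main}. Section~\ref{sec:coding} contains
the application to codes.

The random model and the saving from scalar orbits are due to
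\cite{GN}. The separate treatment of critical and strictly denser
configurations, and the use of two blocks, follow \cite{Gia}. Our
contribution is the reduction in Lemma~\ref{lem:reduction} and the
direct count that it allows. Intersecting a minimal object with its
translates is the idea of Hamidoune's atom method \cite{Ham}, carried
over to field extensions in \cite{BSZ}. The lemma is also modelled on
the invariance of semistability under extension of scalars in
Harder--Narasimhan theory; see \cite{Ran} for linear codes. A different
submodular function, defined on subsets of a Galois group, appears in
\cite[Section~4]{GN}.

\section{Geometric preliminaries}\label{sec:preliminaries}

We fix $q,n,h,k$ as in Theorem~\ref{thm:main} and write
\[
 F=\F_q,\qquad L=\F_{q^n},\qquad a=k+1,\qquad \theta=\frac ha.
\]
The hypotheses become $0<\theta<1$ and $(1-\theta)n\ge1$, and the
required dimension is $(1-\theta)nr$.

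\subsection{Evasivity and extremal dimension}
The last assertion of Theorem~\ref{thm:main} is the known bound
\cite[Corollary~4.9]{BCMT}; see \cite{CMPZ} for $h=k$. We include a
proof for completeness. It uses the standard fact that the Moore matrix
$(\eta_m^{q^t})_{0\le t<j,\,1\le m\le c}$ has rank $\min\{j,c\}$ when
$\eta_1,\ldots,\eta_c\in L$ are $F$-independent \cite[Lemma~3.51]{LN}.

\begin{proposition}\label{prop:bound}
If $k<n$, $r\ge h$ and $U\le L^r$ is spanning and $(h,k)$-evasive, then
$\dim_FU\le(1-\theta)nr$.
\end{proposition}

\begin{proof}
Put $j=a-h$ and take $F$-independent $\gamma_1,\ldots,\gamma_a\in L$.
It suffices to show that the $F$-linear map
\[
 U^a\longrightarrow(L^r)^j,\qquad
 (u_1,\ldots,u_a)\longmapsto
 \Bigl(\sum_i\gamma_i^{q^t}u_i\Bigr)_{0\le t<j}
\]
is injective. Given a nonzero element of its kernel, let
$b_1,\ldots,b_c$ be a basis of $B=\spn{u_1,\ldots,u_a}{F}$ and write
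$u_i=\sum_mp_{im}b_m$. The matrix $(p_{im})$ over $F$ has rank $c$, so
the elements $\eta_m=\sum_ip_{im}\gamma_i$ are $F$-independent. Since
$\sum_m\eta_m^{q^t}b_m=0$ for $0\le t<j$, the dimension
$d=\dim_L\spn BL$ is at most $c-\min\{j,c\}$. As $d\ge1$, this means
$d\le c-j\le h$. Adjoin to $B$ a further $h-d$ vectors of $U$ that are
$L$-independent modulo $\spn BL$. We obtain an $L$-subspace of
dimension $h$ meeting $U$ in dimension at least $c+h-d\ge a$, a
contradiction.
\end{proof}

\subsection{Dense subspaces}
For an $F$-subspace $B$ of a finite-dimensional $L$-space, put
\[
 \varphi(B)=\dim_L\spn BL-\theta\dim_FB.
\]
We call $B$ \emph{dense} if $1\le\dim_FB\le a$ and $\varphi(B)\le0$. An
$F$-subspace is \emph{sparse} if it contains no dense subspace.

A sparse subspace $U$ satisfies \eqref{eq:profile}. Otherwise $U\cap W$
would contain a subspace $B$ of dimension $\lceil d/\theta\rceil\le a$,
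and then $\varphi(B)\le d-\theta\lceil d/\theta\rceil\le0$. Our task is
therefore to find spanning sparse subspaces of dimension
$(1-\theta)nr$.

The function $\varphi$ is invariant under $L$-linear automorphisms, and
it is submodular:
\begin{equation}\label{eq:submodular}
 \varphi(X+Y)\le\varphi(X)+\varphi(Y)-\varphi(X\cap Y).
\end{equation}
This follows from the dimension formula over $F$ and over $L$, since
$\spn{X\cap Y}L\subseteq\spn XL\cap\spn YL$. It is the usual
submodularity of the rank function of a $q$-matroid \cite{JP}.

\section{Auxiliary fields and dense subspaces}\label{sec:auxiliary}

Let $s$ be a prime larger than $n$ and $a$, and put
\[
 E=\F_{q^s},\qquad M=\F_{q^{ns}},\qquad V=M^\ell.
\]
The field $M$ is spanned over $L$ by $E$. Hence every $E$-subspace $S$
of $V$ satisfies $\spn SL=\spn SM$, and
\begin{equation}\label{eq:linear}
 \varphi(S)=s\bigl(\dim_M\spn SM-\theta\dim_ES\bigr).
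\end{equation}
For $1\le c\le a$, we say that an $E$-independent tuple
$(x_1,\ldots,x_c)$ of vectors of $V$ is
\begin{itemize}
\item of \emph{type I} if $\dim_L\spn{x_1,\ldots,x_c}L\le\theta c$;
\item of \emph{type II} if $\dim_M\spn{x_1,\ldots,x_c}M<\theta c$.
\end{itemize}

\begin{lemma}\label{lem:reduction}
An $E$-subspace $U$ of $V$ that contains no tuple of type I or II is
sparse.
\end{lemma}

\begin{proof}
Suppose not, and let $B\le U$ be a dense subspace of least dimension
$b$. Then $\varphi$ is positive on all nonzero proper subspaces of $B$.
The same holds for $\lambda B$ with $\lambda\in E^*$, since
multiplication by $\lambda$ is an $L$-linear automorphism of $V$. Let
$S=\spn BE\le U$ and $c=\dim_ES$, so that $1\le c\le b\le a$.

As $S$ is the sum of all the $\lambda B$, there is a chain
\[
 0=S_0<S_1<\cdots<S_t=S,\qquad S_i=S_{i-1}+\lambda_iB,\quad
 \lambda_i\in E^*.
\]
The inclusions are strict, so each $X_i=S_{i-1}\cap\lambda_iB$ is a
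proper subspace of $\lambda_iB$. Thus $X_i=0$ or $\varphi(X_i)>0$.
Applying \eqref{eq:submodular} at every step, and using
$\varphi(\lambda_iB)=\varphi(B)\le0$, we get
\[
 \varphi(S)\le-\sum_{i=1}^t\varphi(X_i).
\]
If some $X_i$ is nonzero, then $\varphi(S)<0$, and by \eqref{eq:linear}
any $E$-basis of $S$ is of type II. If all $X_i$ are zero, then
$tb=\dim_FS=sc$. Since $s$ is a prime larger than $b$, it follows that
$b\mid c$, and so $b=c$. An $F$-basis of $B$ is then $E$-independent,
and it is of type I because $\varphi(B)\le0$. Both cases contradict the
hypothesis.
\end{proof}

\section{A finite criterion for sparse subspaces}\label{sec:finite}

From now on, let $\sigma=a(nh+1)$.

\begin{proposition}\label{prop:block}
Let $s>\sigma$ be prime, and let $\ell\ge a\sigma$ satisfy
$a\mid nh\ell$. Then $L^{s\ell}$ has a spanning sparse subspace of
$F$-dimension $(1-\theta)ns\ell$.
\end{proposition}

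\begin{proof}
We identify $L^{s\ell}$ with the space $V=M^\ell$ of
Section~\ref{sec:auxiliary}. For $E$-subspaces $X,Y\le V$ and a
uniformly random $g\in\GL_E(V)$,
\begin{equation}\label{eq:containment}
 \Pr(gX\subseteq Y)\le\bigl(|Y|/|V|\bigr)^{\dim_EX}.
\end{equation}
Indeed, once $g$ has sent $i$ vectors of a basis of $X$ into $Y$, it
sends the next one there with probability
$(|Y|-|E|^i)/(|V|-|E|^i)\le|Y|/|V|$.

The number $T=(1-\theta)n\ell$ is an integer with $\ell\le T<n\ell$.
Fix an $E$-subspace $U_0\le V$ of $E$-dimension $T$ and put $U=gU_0$.
Then $U$ has the required $F$-dimension, and $|U|/|V|=|V|^{-\theta}$.
By \eqref{eq:containment} for $g^{-1}$, a given $E$-independent
$c$-tuple lies in $U$ with probability at most $|V|^{-\theta c}$.

Let $\mathbb K$ be $L$ or $M$, and let $1\le c\le a$ and $0\le d\le h$.
At most $|V|^d|\mathbb K|^{cd}$ tuples in $V^c$ have a $\mathbb K$-span
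of dimension at most $d$, as one sees by choosing $d$ vectors and then
$cd$ coefficients. The expected number of such tuples that are
$E$-independent and lie in $U$ is therefore at most
\begin{equation}\label{eq:moment}
 |\mathbb K|^{ah}\,|V|^{d-\theta c}.
\end{equation}

For type I, take $\mathbb K=L$ and $d=\lfloor\theta c\rfloor$. Summing
\eqref{eq:moment} over $c$, the expected number of tuples of type I in
$U$ is at most $aq^{nah}$. If $U$ contains one, it contains its $q^s-1$
distinct multiples by $E^*$, and these are all of type I. Since
$s\ge nah+a+1$, this happens with probability at most
\[
 \frac{aq^{nah}}{q^s-1}\le2aq^{nah-s}\le\frac a{2^a}\le\frac12.
\]

For type II, take $\mathbb K=M$ and $d=\lceil\theta c\rceil-1$. Here
$d-\theta c\le-1/a$, because $a\theta$ is an integer. Since
$\ell/a\ge\sigma>ah$, the probability that $U$ contains a tuple of
type II is at most
\[
 a|M|^{ah-\ell/a}\le\frac a{|M|}.
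\]

Finally, if $\spn UL=\spn UM$ is not $V$, then $U$ lies in one of the
$(|M|^\ell-1)/(|M|-1)$ hyperplanes of $V$ over $M$. By
\eqref{eq:containment}, it lies in a given one with probability at most
$|M|^{-T}\le|M|^{-\ell}$. So $U$ fails to span with probability at most
$2/|M|$.

As $|M|\ge4^s>2(a+2)$, the three probabilities have sum less than one.
Some $U$ is therefore spanning and free of both types, and it is sparse
by Lemma~\ref{lem:reduction}.
\end{proof}

\section{Direct sums and all sufficiently large admissible ranks}
\label{sec:all-r}

The next lemma is the standard projection argument; compare
\cite[Claim~3.4]{DL}, \cite[Section~2]{BCMT} and \cite[Lemma~6.1]{Gia}.

\begin{lemma}\label{lem:sum}
If $U_1\le V_1$ and $U_2\le V_2$ are sparse, then so is
$U_1\oplus U_2\le V_1\oplus V_2$.
\end{lemma}

\begin{proof}
Let $B\le U_1\oplus U_2$ with $1\le\dim_FB\le a$, and let $\pi$ be the
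projection onto $V_2$. Put $B_1=B\cap V_1\le U_1$ and
$B_2=\pi(B)\le U_2$, so that $\dim_FB=\dim_FB_1+\dim_FB_2$. The
restriction of $\pi$ to $\spn BL$ has image $\spn{B_2}L$, and its
kernel contains $\spn{B_1}L$. Hence
$\varphi(B)\ge\varphi(B_1)+\varphi(B_2)$. The right side is positive,
since the $U_i$ are sparse and the $B_i$ are not both zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We are given $r\ge14a\sigma^2$ with $a\mid nhr$. By Bertrand's
postulate there are primes $s_1,s_2$ with
$\sigma<s_1\le2\sigma<s_2\le4\sigma$. Since $s_2\nmid as_1$, we can
choose $x$ with $\sigma\le x<\sigma+s_2$ and
$as_1x\equiv r\pmod{s_2}$. Define integers $\ell_1,\ell_2$ by
\[
 \ell_1=ax,\qquad r=s_1\ell_1+s_2\ell_2.
\]
Then $\ell_1\ge a\sigma$, and $s_1\ell_1<10a\sigma^2$ gives
$\ell_2>a\sigma$. Moreover, $a$ divides $nh\ell_1$ and $nhr$ and is
coprime to $s_2$, so it divides $nh\ell_2$.

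Proposition~\ref{prop:block} provides spanning sparse subspaces
$U_i\le L^{s_i\ell_i}$ of dimension $(1-\theta)ns_i\ell_i$. Their
direct sum $U\le L^r$ is spanning, has dimension $(1-\theta)nr$, and is
sparse by Lemma~\ref{lem:sum}. It therefore satisfies
\eqref{eq:profile}, whose case $d=h$ is $(h,k)$-evasivity. Maximality
for $k<n$ is Proposition~\ref{prop:bound}.
\end{proof}

\section{Generalized weights and optimal minimal codes}\label{sec:coding}

An $[N,K]_{q^n/q}$ code is an $L$-subspace $C\le L^N$ of dimension $K$.
The \emph{support} of a word or subcode is the smallest $F$-subspace
$S\le F^N$ whose $L$-span contains it. For a word, $\dim_FS$ is its
\emph{rank}, and equals the dimension of the $F$-span of its
coordinates. The generalized weight $d_j(C)$ is the least dimension of
the support of a $j$-dimensional subcode, and $C$ is
\emph{nondegenerate} if its support is $F^N$. For $N\ge n$, the
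Singleton bound reads $nK\le N(n-d_1+1)$, with equality for MRD codes.

For $1\le\tau<K$, the code is \emph{$\tau$-minimal} if no support of a
$\tau$-dimensional subcode properly contains another, and
\emph{minimal} means $1$-minimal. By \cite[Theorem~4.4]{XKH},
\begin{equation}\label{eq:minimal}
 C\text{ is $\tau$-minimal}\quad\Longleftrightarrow\quad
 d_{\tau+1}(C)>n\tau.
\end{equation}

The following bound is \cite[Proposition~7.4]{Gia}. We shorten the
first half of its proof by using the Frobenius map.

\begin{proposition}\label{prop:length}
If $n\ge3$ and $K\ge2$, a minimal $[N,K]_{q^n/q}$ code has $N\ge2K$.
\end{proposition}

\begin{proof}
Suppose $N<2K$. Then $C$ meets its image under the coordinatewise
Frobenius map nontrivially, so $v,v^q\in C$ for some $v\ne0$. These
words have the same support, of dimension at most $n$, and hence are
proportional by \eqref{eq:minimal}. Scaling one coordinate of $v$ to
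$1$ gives $v\in F^N$. After a change of coordinates over $F$, we may
assume $v=(1,0,\ldots,0)$. Let $C'$ be the subcode on which the first
coordinate vanishes. For $0\ne w\in C'$, applying \eqref{eq:minimal} to
$\spn{v,w}L$ shows that $w$ has rank $n$. The coordinatewise trace
therefore embeds $C'$ in $F^{N-1}$. Thus $n(K-1)\le N-1\le2(K-1)$,
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Take $a=n\tau$, $h=a-\tau-1\ge1$ and $r=\tau K$. Then $a\mid rnh$ and
$(1-\theta)n=(\tau+1)/\tau$. Also $r\ge14a\sigma^2$, because
$nh+1\le n^2\tau$. Section~\ref{sec:all-r} gives a spanning sparse
subspace $U\le L^r$ of dimension $N=(\tau+1)K$. Let the columns of $G$
be an $F$-basis of $U$, and let $C=\ker G$, a code of dimension
$N-r=K$. For $S\le F^N$ with $1\le\dim_FS\le a$, sparsity gives
\[
 \dim_L\bigl(C\cap\spn SL\bigr)=\dim_FS-\dim_L\spn{GS}L
 <(1-\theta)\dim_FS.
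\]
It follows that $d_j(C)>jn\tau/(\tau+1)$ for $1\le j\le\tau+1$. In
particular, $C$ is $\tau$-minimal.

Let $Y\le L^K$ be the $F$-span of the columns of a generator matrix of
$C$. The subcode with message space $X\le L^K$ has a support of the
same dimension as the image of $Y$ in $L^K/X^\perp$
\cite[Lemma~2.1]{XKH}. Since $N\le nK$, we can enlarge $Y$, if
necessary, to dimension $N$. A basis of the enlarged space gives the
columns of a generator matrix of a nondegenerate code whose generalized
weights are at least those of $C$.

Now let $\tau=1$. The length is optimal by
Proposition~\ref{prop:length}, so $C$ itself is nondegenerate. We have
$d_1(C)>n/2$, while the Singleton bound gives $d_1(C)\le n/2+1$. This
determines $d_1(C)$ and shows that $C$ is MRD for even $n$. Finally,
choosing the basis of $U=U_1\oplus U_2$ blockwise makes $C$ a direct
sum of two $[2K_i,K_i]_{q^n/q}$ codes with $K_i=s_i\ell_i\ge n$. For
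odd $n$, the Singleton bound gives each of them a nonzero word of rank
at most $(n+1)/2$. Hence $d_2(C)\le n+1$, and equality holds by
\eqref{eq:minimal}.
\end{proof}

\section{Further questions}\label{sec:discussion}

The least admissible rank from which Theorem~\ref{thm:main} holds is
not known. Both tuple counts in Section~\ref{sec:finite} are wasteful,
and it would be interesting to know whether a threshold as small as
that of \cite{GN} is valid for $h<k$. The proof is also not explicit,
although Lemma~\ref{lem:reduction} applies to any subspace linear over
a suitable auxiliary field and may help to certify algebraic
candidates. For $k\ge n$, and so for $\tau$-minimal codes with
$\tau\ge2$, we make no claim that the dimensions and lengths obtained
here are optimal.

\end{document}
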